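\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\het{\operatorname{ht}}
\def\conv{\operatorname{conv}}
\def\Tor{\operatorname{Tor}}
\def\rank{\operatorname{rank}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{conjecture}[lemma]{Conjecture}

\begin{document}

\title{Syzygies and factorizations for simple polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the restrictions that lattice distances impose on the combinatorics of a simple polytope. In Section 2 we give a sharp bound for the connectivity of an arbitrary union of facets. Section 3 applies it to a $\QQ$-factorial toric Fano variety of Picard number $\rho$ whose invariant curves have degree at least an integer $\iota$. The $j$th syzygies of its Stanley--Reisner ring have degree at least $\iota j$, and each of its Betti numbers is at least that of $(\PP^{\iota-1})^\rho$. This strengthens the toric Mukai inequality. In Section 4 we prove, in all dimensions, that the factorizations predicted by Oda's normality conjecture exist at the level of supports. We also give a $4$-dimensional lattice parallelepiped without a unimodular triangulation.
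\end{abstract}

\maketitle

\section{Introduction}

Bruns and Gubeladze \cite{BG} develop an extension of linear algebra in which polynomial rings are replaced by polytopal algebras. The algebra $K[P]$ of a lattice polytope $P\subset\RR^d$ over a field $K$ is generated by the monomials $(z,1)$, $z\in P\cap\ZZ^d$, and the polynomial rings come from the unit simplices. One basic property of unit simplices is lost in this extension: a lattice point of $kP$ need not be a sum of $k$ lattice points of $P$. This is why the homothetic blow-ups of \cite[Section 4]{BG} pass through the normalization of $K[P]$.

Oda's conjecture \cite{Od} says that the property is retained if $P$ is \emph{smooth}, i.~e.\ if the primitive edge vectors at each vertex form a basis of $\ZZ^d$. It was proved for $d=3$ in 2026 (see Curtis and Liu \cite{CL}), and it holds for special classes such as combinatorial products of simplices (see \cite{CLL} and its references).

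We do not settle Oda's conjecture. It makes a prediction about the facets on which the $k$ summands lie, and a further one about their distances from the other facets. We prove the first prediction, in every dimension and for all simple lattice polytopes. The second remains open.

The main theorem is proved in Section 2. Suppose that all edges of a simple polytope $P$ have lattice length at least $\ell$, and that the lattice distances of some point of $P$ from $n$ given facets add up to $h$. Then the union of these facets is $(\lceil n-h/\ell\rceil-2)$-connected.

In Section 3 this becomes a lower bound for the degrees of all syzygies of the Stanley--Reisner ring of $P$. For a toric Fano manifold $X$ of pseudo-index $\iota$ and Picard number $\rho$ we obtain the coefficientwise inequality
$$
\sum_i b_{2i}(X)\,t^i\ \geq\ (1+t+\dots+t^{\iota-1})^\rho ,
$$
and in particular $\chi(X)\geq\iota^\rho$. Comparing only the degrees of the two sides gives the generalized Mukai inequality $\dim X\geq\rho(\iota-1)$. The latter was conjectured in \cite{BCDD}, proved for toric varieties by Casagrande \cite{Ca} and, more generally, by Fujita \cite{Fu}, and recently proved for all Fano manifolds in \cite{OA}. Casagrande's theorem is the closest earlier result that we know. It is the case of the last syzygy module.

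In Section 4 we combine the main theorem with the topological Hall theorem. Let $I$ be the ideal generated by the lattice points of a simple lattice polytope in its Cox ring. We show that
$$
\overline{I^k}\subset\bigl(\sqrt I\,\bigr)^{k\ell}\qquad\text{for all }k\geq1,
$$
where the bar denotes integral closure. This contains the first prediction above. The section ends with an example showing that a normal simple polytope, even a parallelepiped, need not have a unimodular triangulation.

Our references for Stanley--Reisner rings and toric varieties are \cite{BH} and \cite{CLS}. Simplicial complexes are finite and contain the empty set. The subcomplex of $\Delta$ induced on a set $Y$ is denoted by $\Delta_Y$.

\section{Unions of facets}

Let $P\subset\RR^d$ be a simple polytope of dimension $d\geq1$ with rational facet normals. Its vertices need not be lattice points. Its facets are denoted by $F_v$, $v\in V$. The \emph{height} $\het_v$ is the affine function that vanishes on $F_v$, is nonnegative on $P$, and has a primitive integral linear part. For $Y\subset V$ we set
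$$
F_Y=P\cap\bigcap_{v\in Y}F_v,\qquad \het_Y=\sum_{v\in Y}\het_v .
$$
The complex $\Sigma=\{\sigma\subset V\mid F_\sigma\neq\emptyset\}$ is a $(d-1)$-sphere. By the nerve theorem, $\Sigma_Y$ is homotopy equivalent to $\bigcup_{v\in Y}F_v$.

An edge $[w,w']$ has \emph{lattice length} $\lambda>0$ if $w'-w$ is $\lambda$ times a primitive vector of $\ZZ^d$. We fix a real number $\ell>0$ such that all edges of $P$ have lattice length at least $\ell$. The lattice enters the proof only through the following fact:
\begin{itemize}
\item[($*$)] an affine function with integral linear part is either constant on a given edge of $P$, or its values at the two ends differ by at least $\ell$.
\end{itemize}

For a complex $\Delta$ let $\eta(\Delta)$ be the largest integer $n\geq0$ such that $\Delta$ is $(n-2)$-connected, or $\infty$ if there is no largest one. Thus $\eta(\{\emptyset\})=0$, an $n$-sphere has $\eta=n+1$, and a cone has $\eta=\infty$. We use three standard inequalities, in which $A*B$ is the join:
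\begin{align}
\eta(A*B)&\geq\eta(A)+\eta(B),\label{join}\\
\eta(A\cup B)&\geq\min\{\eta(A),\ \eta(B),\ \eta(A\cap B)+1\},\label{union}\\
\eta(A)&\geq\min\{\eta(A\cup B),\ \eta(A\cap B)\}.\label{part}
\end{align}
They follow from the theorems of K\"unneth, Mayer--Vietoris, van Kampen and Hurewicz; see \cite[Section 2]{AB}.

\begin{remark}\label{r2.1}
For $Y=V$ the theorem below says that $\het_V\geq\ell(\#V-d)$ on $P$. This is seen by evaluating $\het_V$ at a vertex where it is minimal, which is essentially Casagrande's argument \cite{Ca}. For general $Y$ that argument produces one large face of $\Sigma_Y$, but gives no information on connectivity. Step 2 of our proof is modelled on the classical shelling by a linear form. The passage to deletion and link in Step 3 is a familiar device; see Meshulam \cite{Me}.
\end{remark}

\begin{theorem}\label{t2.2}
For every subset $Y\subset V$ and every point $y\in P$ one has
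$$
\eta(\Sigma_Y)\ \geq\ \#Y-\frac{\het_Y(y)}{\ell}.
$$
\end{theorem}

\begin{proof}
For a nonempty face $\Phi$ of $P$ and $Z\subset V$ we put
$$
\Gamma(\Phi,Z)=\{\tau\subset Z\mid F_\tau\cap\Phi\neq\emptyset\}.
$$
In particular $\Sigma_Y=\Gamma(P,Y)$. The first two steps prove the following.
\medskip

\noindent{\bf Claim.} Let $G$ be a face of $P$ (possibly $P$ itself), let $Z\subset V$, and let $u\in G\cap F_Z$. Let $f$ be an affine function with integral linear part, and let $\Phi$ be the face on which $f|_G$ is minimal. Then
$$
\eta\bigl(\Gamma(\Phi,Z)\bigr)\ \geq\ b,\qquad\text{where}\quad b=\#Z-\frac{f(u)-\min_Gf}{\ell}.
$$
\smallskip

\noindent\emph{Step 1.} For $\tau\subset Z$ the face $G\cap F_\tau$ contains $u$, so it is nonempty. Let $g(\tau)$ be the minimum of $f$ on it, and $\Phi(\tau)$ the face where this minimum is attained. The function $g$ is nondecreasing with respect to inclusion. We show that $\tau$ has a subset $D(\tau)$ such that for all $\tau'\subset\tau$
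\begin{equation}\label{core}
\begin{aligned}
g(\tau')&=g(\tau)&&\text{if }D(\tau)\subset\tau',\\
g(\tau')&\leq g(\tau)-\ell&&\text{if }D(\tau)\not\subset\tau'.
\end{aligned}
\end{equation}

Choose a vertex $w$ of $\Phi(\tau)$, and let $W$ be the set of those $v\in V$ for which $F_v$ contains $w$ but not $G$. Since $P$ is simple, the functions $\het_v$, $v\in W$, are affine coordinates on $G$ with origin $w$. Moreover, for each $v\in W$ there is an edge $E_v\subset G$ at $w$ that leaves $F_v$ and lies in all other facets of $P$ through $w$. On $G$ we can write
$$
f=g(\tau)+\sum_{v\in W}c_v\het_v .
$$
Set $D(\tau)=\{v\in W\mid c_v<0\}$. If $v\in W\setminus\tau$, then $E_v\subset G\cap F_\tau$, and so $c_v\geq0$. Hence $D(\tau)\subset\tau$.

If $D(\tau)\subset\tau'$, the formula for $f$ shows that $f\geq g(\tau)$ on $G\cap F_{\tau'}$, with equality at $w$. If $v\in D(\tau)\setminus\tau'$, then $E_v\subset G\cap F_{\tau'}$, and by ($*$) the function $f$ drops by at least $\ell$ along $E_v$. This proves \eqref{core}.

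By \eqref{core}, $D(\tau)$ is the smallest subset of $\tau$ on which $g$ takes the value $g(\tau)$. In particular it does not depend on $w$, and $D(D(\tau))=D(\tau)$. We call $C\subset Z$ \emph{critical} if $D(C)=C$. For a critical set $C$ one has $D(\tau)=C$ if and only if $C\subset\tau$ and $g(\tau)=g(C)$. Equivalently,
\begin{equation}\label{fiber}
D(\tau)=C\iff \tau=C\cup\gamma\ \text{ with }\ \gamma\in\Gamma\bigl(\Phi(C),Z\setminus C\bigr).
\end{equation}
\smallskip

\noindent\emph{Step 2.} We prove the Claim by induction on $\#Z$, for all $G$ simultaneously. If $Z=\emptyset$, then $b\leq0$ and there is nothing to show.

Let $Z\neq\emptyset$. List the critical sets as $C_0=\emptyset,C_1,\dots,C_N$ in such a way that $g(C_i)$ is nondecreasing. This is possible because \eqref{core} gives
\begin{equation}\label{gap}
g(C_i)\geq g(\emptyset)+\ell=\min\nolimits_Gf+\ell,\qquad i\geq1.
\end{equation}
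Put
$$
\Delta_i=\bigl\{\tau\subset Z\mid D(\tau)\in\{C_0,\dots,C_i\}\bigr\},\qquad
\Gamma_i=\Gamma\bigl(\Phi(C_i),Z\setminus C_i\bigr).
$$
By \eqref{core}, a subset $\tau'\subset\tau$ satisfies either $D(\tau')=D(\tau)$ or $g(D(\tau'))<g(D(\tau))$. Therefore each $\Delta_i$ is a simplicial complex. We have $\Delta_0=\Gamma(\Phi,Z)$, and $\Delta_N$ is the full simplex on $Z$.

Let $i\geq1$. Write $\langle C_i\rangle$ for the full simplex on $C_i$ and $\partial C_i$ for its boundary complex. From \eqref{core} and \eqref{fiber} we get
$$
\Delta_i=\Delta_{i-1}\cup\bigl(\langle C_i\rangle*\Gamma_i\bigr),\qquad
\Delta_{i-1}\cap\bigl(\langle C_i\rangle*\Gamma_i\bigr)=\partial C_i*\Gamma_i .
$$
The induction hypothesis applies to the face $G\cap F_{C_i}$ and the set $Z\setminus C_i$, with the same $f$ and $u$. Together with \eqref{gap} it yields
$$
\eta(\Gamma_i)\ \geq\ \#Z-\#C_i-\frac{f(u)-g(C_i)}{\ell}\ \geq\ b-\#C_i+1 .
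$$
Since $\eta(\partial C_i)=\#C_i-1$, inequality \eqref{join} shows that $\eta(\partial C_i*\Gamma_i)\geq b$. Now \eqref{part} gives
$$
\eta(\Delta_{i-1})\geq\min\{\eta(\Delta_i),\,b\}.
$$
Descending from $\eta(\Delta_N)=\infty$ we arrive at $\eta(\Delta_0)\geq b$. The Claim is proved.
\bigskip

\noindent\emph{Step 3.} Fix a vertex $u$ of $P$. We show by induction on $\#Y$ that
\begin{equation}\label{link}
\eta\bigl(\Gamma(F_\sigma,Y)\bigr)\ \geq\ a,\qquad\text{where}\quad a=\#Y-\frac{\het_{\sigma\cup Y}(u)}{\ell},
\end{equation}
for all $\sigma\in\Sigma$ and $Y\subset V\setminus\sigma$.

If $u\in F_Y$, and in particular if $Y=\emptyset$, this is the Claim for $G=P$, $Z=Y$ and $f=\het_\sigma$. Indeed, the minimum of $\het_\sigma$ is $0$, and it is attained exactly on $F_\sigma$.

Otherwise choose $v\in Y$ with $\het_v(u)>0$. Then $\het_v$ decreases along some edge starting at $u$, and so $\het_v(u)\geq\ell$ by ($*$). By induction the complex $A=\Gamma(F_\sigma,Y\setminus\{v\})$ satisfies
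$$
\eta(A)\geq a-1+\het_v(u)/\ell\geq a .
$$
If $\sigma\cup\{v\}\notin\Sigma$, then $\Gamma(F_\sigma,Y)=A$ and we are done. If $\sigma\cup\{v\}\in\Sigma$, then $\Gamma(F_\sigma,Y)$ is the union of $A$ and the cone with apex $v$ over
$$
A'=\Gamma\bigl(F_{\sigma\cup\{v\}},Y\setminus\{v\}\bigr),
$$
and this cone meets $A$ in $A'$. By induction $\eta(A')\geq a-1$, so \eqref{link} follows from \eqref{union}.

Finally, given $Y$ and $y$, choose a vertex $u$ with $\het_Y(u)\leq\het_Y(y)$ and apply \eqref{link} with $\sigma=\emptyset$.
\end{proof}

The bound is sharp. Let $P$ be a product of unit simplices, dilated by the factor $\ell$, and let $Y$ consist of the facets coming from $j$ of the factors. Then $\het_Y$ is constant with value $j\ell$, and $\Sigma_Y$ is a sphere with $\eta(\Sigma_Y)=\#Y-j$.

\section{Syzygies and Betti numbers}

We keep the notation of Section 2 and put $S=K[x_v\mid v\in V]$ and $\rho=\#V-d$. The Stanley--Reisner ring $K[\Sigma]$ is a Cohen--Macaulay residue class ring of $S$ of codimension $\rho$. By Hochster's formula \cite[Section 5.5]{BH}, the modules $\Tor^S_j(K[\Sigma],K)$ are concentrated in squarefree multidegrees $Y\subset V$, and
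$$
\Tor^S_j(K[\Sigma],K)_Y\cong\widetilde H^{\#Y-j-1}(\Sigma_Y;K).
$$
If this group is nonzero, then $\eta(\Sigma_Y)\leq\#Y-j$. Thus Theorem \ref{t2.2} has the following consequence.

\begin{corollary}\label{c3.1}
If $\Tor^S_j(K[\Sigma],K)_Y\neq0$, then $\het_Y\geq j\ell$ everywhere on $P$.
\end{corollary}

We need two theorems of Eisenbud and Schreyer \cite[Theorems 0.1 and 0.2]{ES}, conjectured by Boij and S\"oderberg \cite{BS}. Let $S$ carry the standard grading. A graded Cohen--Macaulay module of codimension $\rho$ is \emph{pure of type} $e=(e_0<\dots<e_\rho)$ if its $j$th Tor is concentrated in degree $e_j$ for each $j$. The first theorem says that every type occurs. The second says that the Betti table of any graded Cohen--Macaulay module of codimension $\rho$ is a positive rational combination of Betti tables of such pure modules.

\begin{theorem}\label{t3.2}
Let $X$ be a complex $\QQ$-factorial toric Fano variety of Picard number $\rho$, and let $\Sigma$ be the simplicial complex of its fan. Let $\iota$ be a positive integer such that $-K_X\cdot C\geq\iota$ for all irreducible invariant curves $C$.
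\begin{itemize}
\item[(a)] $\Tor^S_j(K[\Sigma],K)$ vanishes in degrees less than $\iota j$.
\item[(b)] $b_{2i}(X)\geq b_{2i}\bigl((\PP^{\iota-1})^\rho\bigr)$ for all $i$. In particular $\chi(X)\geq\iota^\rho$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $P$ be the polytope of $-K_X$. It is simple, the origin has height $1$ over every facet, and the lattice lengths of the edges are the numbers $-K_X\cdot C$. Hence (a) is Corollary \ref{c3.1} with $\ell=\iota$, evaluated at the origin.

For (b) set $h(t)=\sum b_{2i}(X)t^i$. This is the $h$-polynomial of $\Sigma$ \cite[Chapter 12]{CLS}, so that
$$
(1-t)^\rho h(t)=\sum_{j,n}(-1)^j\dim_K\Tor_j^S(K[\Sigma],K)_n\,t^n .
$$
Let $e$ be a type with $e_0\geq0$. By Vandermonde's determinant, the linear combinations of $t^{e_0},\dots,t^{e_\rho}$ that are divisible by $(1-t)^\rho$ form a one-dimensional space. The alternating Betti polynomial of a pure module of type $e$ spans it. Let $q_e$ be the multiple in which $t^{e_0}$ has coefficient $1$. Then the coefficient of $t^{e_j}$ in $q_e$ has sign $(-1)^j$. The polynomial $h_e=q_e/(1-t)^\rho$ has nonnegative coefficients, since it is a positive multiple of the $h$-polynomial of a Cohen--Macaulay module.

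By the decomposition theorem and (a) we have $h=\sum\lambda_eh_e$ with $\lambda_e>0$, where each type that occurs satisfies $e_0=0$ and $e_j\geq\iota j$. The constant terms show that $\sum\lambda_e=1$.

We now use the monotonicity argument of \cite{BS}. Suppose that $e_0=0$ and that the type $e'$ arises from $e$ by increasing one entry $e_j$, $j\geq1$, by $1$. Then $q_{e'}-q_e$ is divisible by $(1-t)^\rho$, and its exponents belong to the type
$$
e''=(e_1<\dots<e_j<e_j+1<e_{j+1}<\dots<e_\rho).
$$
The coefficient of $t^{e_j+1}$ has sign $(-1)^j$ both in $q_{e'}-q_e$ and in $q_{e''}$. So $q_{e'}-q_e$ is a positive multiple of $q_{e''}$, and $h_{e'}\geq h_e$ coefficientwise.

Every type occurring in $h$ is reached from $e^*=(0,\iota,2\iota,\dots,\rho\iota)$ by such steps: first raise the last entry to its final value, then the preceding one, and so on. Since $q_{e^*}=(1-t^\iota)^\rho$, we obtain
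$$
h\ \geq\ h_{e^*}=(1+t+\dots+t^{\iota-1})^\rho .\qedhere
$$
\end{proof}

\begin{remark}\label{r3.3}
(a) Both parts are sharp for $(\PP^{\iota-1})^\rho$, $\iota\geq2$. If $\chi(X)=\iota^\rho$, then $h=h_{e^*}$, and so $\dim X=\rho(\iota-1)$. For Gorenstein $X$ this forces $X\cong(\PP^{\iota-1})^\rho$ by \cite[Theorem 1]{Ca}.

(b) The last syzygy module has $j=\rho$ and is generated in degree $\dim X+\rho$. For it, Theorem \ref{t3.2}(a) is the inequality of \cite{Ca,Fu}. We do not know whether Theorem \ref{t3.2}(b) holds for all Fano manifolds of pseudo-index $\iota$.
\end{remark}

\section{Factorizations}

Now let $P$ be a simple \emph{lattice} polytope. The ring $S$ is the Cox ring of its toric variety. Sending a lattice point $z\in P$ to the monomial $\prod_vx_v^{\het_v(z)}$ embeds $K[P]$ into $S$. Let $I$ be the ideal of $S$ generated by these monomials. Its radical is the irrelevant ideal
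$$
B=\Bigl(\ \prod_{v:\ w\notin F_v}x_v\ \Bigm|\ w\text{ a vertex of }P\Bigr).
$$

\begin{conjecture}[Oda]\label{C4.1}
If $P$ is smooth, then every lattice point $z\in kP$ is a sum $z_1+\dots+z_k$ of lattice points of $P$.
\end{conjecture}

Suppose such a decomposition exists, and let $m_v$ be the height of $z$ over the facet $kF_v$. Then $\sum_i\het_v(z_i)=m_v$, so at most $m_v$ of the $z_i$ lie outside $F_v$. This remains true if each $z_i$ is replaced by a vertex of the smallest face containing it. The next theorem, applied to $kP$, establishes this consequence of the conjecture unconditionally.

\begin{theorem}\label{t4.2}
Let $k$ be a positive integer, and let $P$ be a simple lattice polytope all of whose edges have lattice length at least $k$. Let $y\in P$, and let $m_v\geq\het_v(y)$, $v\in V$, be integers. Then there are vertices $w_1,\dots,w_k$ of $P$, not necessarily distinct, such that
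$$
\#\{i\mid w_i\notin F_v\}\leq m_v\qquad\text{for all }v\in V .
$$
\end{theorem}

\begin{corollary}\label{c4.3}
Let $P$ be a simple lattice polytope whose shortest edge has lattice length $\ell$, let $X$ be its toric variety, and let $k\geq1$.
\begin{itemize}
\item[(a)] $\overline{I^k}\subset B^{k\ell}$.
\item[(b)] If an effective invariant divisor on $X$ is linearly equivalent to a sum of $k$ ample Cartier divisors, then it is a sum of $k$ effective invariant divisors, each with affine complement.
\item[(c)] If $P$ is smooth, then $I\subset B^k$ if and only if $k\leq\ell$.
\end{itemize}
\end{corollary}

By Di Rocco \cite{DR}, the condition $k\leq\ell$ in (c) means that the line bundle defined by $P$ is $k$-jet ample.

\begin{proof}[Proof of Corollary \ref{c4.3}]
The conclusion of Theorem \ref{t4.2} says precisely that $\prod x_v^{m_v}\in B^k$.

The ideal $\overline{I^k}$ is generated by the monomials whose exponent vector is componentwise at least the vector of heights of some real point of $kP$. The edges of $kP$ have length at least $k\ell$, and (a) follows.

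The divisor in (b) is given by the heights of a lattice point in a Minkowski sum of $k$ lattice polytopes with the same normal fan as $P$. The edges of this sum have length at least $k$. So the monomial of the divisor is a product of $k$ monomials from $B$. The complement of the divisor of a monomial from $B$ is an affine chart of $X$.

For (c), one implication is contained in (a). Conversely, let $I\subset B^k$ and let $[w,w']$ be an edge of length $\ell$. The monomial of $w$ is divisible by only one of the generators of $B$, and hence by the $k$th power of that generator. Thus $\het_v(w)\geq k$ for the facet $F_v$ that contains $w'$ but not $w$. Since $P$ is smooth, $\het_v(w)=\ell$.
\end{proof}

For the theorem we use the topological Hall theorem, which goes back to Aharoni and Haxell \cite{AH}, in the matroid form of Aharoni and Berger \cite[Theorem 4.5]{AB}: \emph{let $\Delta$ be a simplicial complex and $M$ a matroid on the same finite set $E$. If
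$$
\eta(\Delta_T)\geq\rank E-\rank(E\setminus T)\qquad\text{for all }T\subset E,
$$
then some basis of $M$ is a face of $\Delta$.}

\begin{proof}[Proof of Theorem \ref{t4.2}]
Only the facets in $U=\{v\in V\mid m_v<k\}$ impose a condition, and we may assume $U\neq\emptyset$. Put $E=U\times\{1,\dots,k\}$. For $T\subset E$ set
$$
T_i=\{v\mid(v,i)\in T\},\qquad t_v=\#\{i\mid(v,i)\in T\}.
$$
Let $\Delta$ be the complex of those $T$ for which all $T_i$ belong to $\Sigma$. It is the join of $k$ copies of $\Sigma_U$. Let $M$ be the matroid in which $T$ is independent if $t_v\leq k-m_v$ for all $v\in U$.

For every $T\subset E$ we have
\begin{align*}
\rank E-\rank(E\setminus T)&=\sum_{v\in U}\bigl(k-m_v-\min\{k-m_v,\ k-t_v\}\bigr)\\
&=\sum_{v\in U}\max\{0,\ t_v-m_v\}.
\end{align*}
On the other hand, $\Delta_T$ is the join of the complexes $\Sigma_{T_i}$. By \eqref{join} and Theorem \ref{t2.2} with $\ell=k$,
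$$
\eta(\Delta_T)\ \geq\ \sum_{i=1}^k\ \sum_{v\in T_i}\Bigl(1-\frac{m_v}k\Bigr)=\sum_{v\in U}t_v\Bigl(1-\frac{m_v}{k}\Bigr).
$$
Each summand on the right is nonnegative because $m_v<k$, and it is at least $t_v-m_v$ because $t_v\leq k$ and $m_v\geq0$. Hence some basis $T$ of $M$ is a face of $\Delta$.

For this $T$ the faces $F_{T_i}$ are nonempty, and each $v\in U$ belongs to exactly $k-m_v$ of the sets $T_i$. Any choice of vertices $w_i\in F_{T_i}$ has the required property.
\end{proof}

\begin{remark}\label{r4.4}
(a) Simplicity cannot be omitted. Let $Q\subset\RR^6$ be the convex hull of the characteristic vectors of the triples $124$, $135$, $236$, $456$, and let $P=2(Q+[0,1]^6)$. Each coordinate hyperplane defines a facet of $P$, and $(1,\dots,1)\in P$ has height $1$ over these six facets. Any two of the triples meet. So any two points of $P$ have a common nonzero coordinate, and the conclusion of Theorem \ref{t4.2} fails for $k=2$.

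(b) Theorem \ref{t4.2} does not use smoothness, and there are lattice simplices that are not normal. A proof of Conjecture \ref{C4.1} therefore needs a further argument, one that controls the nonzero heights of the summands.
\end{remark}

We finish with a limit on the decomposition properties of simple polytopes. Lattice parallelepipeds are simple and are well known to be normal. Codenotti and Santos \cite{CS} showed that in dimension $3$ they are covered by unimodular simplices. We know of no earlier example of a lattice zonotope without a unimodular triangulation.

\begin{proposition}\label{p4.5}
For every $d\geq4$ there is a lattice parallelepiped of dimension $d$ that has no unimodular triangulation.
\end{proposition}

\begin{proof}
Unimodular triangulations restrict to faces, so by taking products with cubes we reduce to $d=4$. Consider $\Pi=[0,1]^4$ with respect to the lattice
$$
\Lambda=\ZZ^4+\ZZ\cdot\tfrac18(1,7,3,5).
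$$
Besides its vertices, $\Pi$ contains exactly the lattice points
$$
z_j=\tfrac18(j,\ 8-j,\ j',\ 8-j'),\qquad j=1,\dots,7,
$$
where $j'$ is the remainder of $3j$ modulo $8$.

Suppose that $\Pi$ has a unimodular triangulation, and choose one of its triangles $\tau$ in the face on which the first two coordinates vanish. Let $\pi$ be the projection onto these coordinates. For each $4$-simplex containing $\tau$, the two vertices outside $\tau$ are mapped to a basis of $\pi(\Lambda)$. These simplices cover a neighborhood in $\Pi$ of the barycenter of $\tau$. Hence the cones spanned by these bases cover $\RR_+^2$.

The nonzero images of lattice points of $\Pi$ are $p_j=\frac18(j,8-j)$, $0\leq j\leq8$, and the nonprimitive vector $(1,1)=2p_4$. Two vectors $p_i,p_j$ form a basis of $\pi(\Lambda)$ only if $|i-j|=1$. So the basis $p_2,p_3$ must occur. The only lattice points of $\Pi$ over $p_2$ and $p_3$ are $z_2$ and $z_3$. Thus $[z_2,z_3]$ is an edge of the triangulation.

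The same argument for the last two coordinates shows that the points with $j'=2$ and $j'=3$, namely $z_6$ and $z_1$, span an edge. But
$$
z_2+2z_3=(1,2,1,2)=2z_1+z_6 ,
$$
so the relative interiors of these two distinct edges meet. This is a contradiction.
\end{proof}

\begin{remark}
The two orderings of the points $z_j$ used in this proof are the $X$- and $Y$-paths known from the triangulations of dilated empty tetrahedra; see Kantor and Sarkaria \cite{KS} and Santos and Ziegler \cite{SZ}.
\end{remark}

\begin{thebibliography}{BCDD}

\bibitem[AB]{AB} R. Aharoni and E. Berger, \emph{The intersection of a matroid and a simplicial complex}, Trans. Amer. Math. Soc. {\bf 358} (2006), 4895--4917.

\bibitem[AH]{AH} R. Aharoni and P. Haxell, \emph{Hall's theorem for hypergraphs}, J. Graph Theory {\bf 35} (2000), 83--88.

\bibitem[BS]{BS} M. Boij and J. S\"oderberg, \emph{Graded Betti numbers of Cohen--Macaulay modules and the multiplicity conjecture}, J. London Math. Soc. {\bf 78} (2008), 85--106.

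\bibitem[BCDD]{BCDD} L. Bonavero, C. Casagrande, O. Debarre and S. Druel, \emph{Sur une conjecture de Mukai}, Comment. Math. Helv. {\bf 78} (2003), 601--626.

\bibitem[BG]{BG} W. Bruns and J. Gubeladze, \emph{Polytopal linear algebra}, Beitr\"age Algebra Geom. {\bf 43} (2002), 479--500.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[Ca]{Ca} C. Casagrande, \emph{The number of vertices of a Fano polytope}, Ann. Inst. Fourier {\bf 56} (2006), 121--130.

\bibitem[CS]{CS} G. Codenotti and F. Santos, \emph{Unimodular covers of $3$-dimensional parallelepipeds and Cayley sums}, Combinatorial Theory {\bf 3} (2023).

\bibitem[CLS]{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, American Mathematical Society, 2011.

\bibitem[CLL]{CLL} J. Curtis, T. Le and C. Lowen, \emph{On smooth combinatorial products of simplices}, arXiv:2609.25181.

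\bibitem[CL]{CL} J. Curtis and G. Liu, \emph{Integer decomposition property of three-dimensional smooth polytopes: a shorter proof}, arXiv:2610.17270.

\bibitem[DR]{DR} S. Di Rocco, \emph{Generation of $k$-jets on toric varieties}, Math. Z. {\bf 231} (1999), 169--188.

\bibitem[ES]{ES} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. {\bf 22} (2009), 859--888.

\bibitem[Fu]{Fu} K. Fujita, \emph{The generalized Mukai conjecture for toric log Fano pairs}, Eur. J. Math. {\bf 5} (2019).

\bibitem[KS]{KS} J.-M. Kantor and K. S. Sarkaria, \emph{On primitive subdivisions of an elementary tetrahedron}, Pacific J. Math. {\bf 211} (2003), 123--155.

\bibitem[Me]{Me} R. Meshulam, \emph{Domination numbers and homology}, J. Combin. Theory Ser. A {\bf 102} (2003), 321--330.

\bibitem[Od]{Od} T. Oda, \emph{Problems on Minkowski sums of convex lattice polytopes}, arXiv:0812.1418.

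\bibitem[OA]{OA} OpenAI, \emph{The generalized Mukai conjecture}, preprint, 24 September 2026, github.com/openai/math.

\bibitem[SZ]{SZ} F. Santos and G. M. Ziegler, \emph{Unimodular triangulations of dilated $3$-polytopes}, Trans. Moscow Math. Soc. (2013), 293--311.

\end{thebibliography}

\end{document}
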